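# Second-order minimax estimation of covolatility from noisy observations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT. We determine by how much the minimax risk for integrated covolatility exceeds the efficiency bound when $d$ price processes are observed $n$ times with Gaussian noise. For deterministic volatility matrices of Hölder regularity $\alpha\in(0,1]$, the relative excess has exact order $(1\wedge d/\sqrt n)^{2\alpha/(2\alpha+1)}$, for every $d$. If the volatility may react to past observations, a term $n^{-\alpha/2}$ has to be added. In fixed dimension this term dominates precisely when $\alpha<1/2$. For $d/\sqrt n\to\infty$, the ratio of risk and bound converges to an explicit Kantorovich constant. The upper bounds are attained by a recursive estimator with local weights, which satisfies an efficient central limit theorem for every $\alpha>0$.**

## 1 Introduction

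Microstructure noise slows the estimation of quadratic covariation down to the rate $n^{-1/4}$, even for constant volatility (Gloter and Jacod, 2001). Multi-scale estimators (Zhang, 2006), realized kernels (Barndorff-Nielsen et al., 2008) and pre-averaging (Jacod et al., 2009) attain this rate. To attain the optimal variance as well, the smoothing has to follow the unknown spot volatility. Reiß (2011) achieved this in dimension one with local spectral weights. Related localizations are due to Jacod and Mykland (2015) and Clinet and Potiron (2018).

Bibinger and Reiß (2014) carried the spectral approach over to covolatility. Their Theorem 3 is a central limit theorem for two processes with a deterministic volatility matrix of Hölder regularity $\alpha>1/2$. The variance in that theorem is not optimal in general. Bibinger, Hautsch, Malec and Reiß (2014) found the efficiency bound in any fixed dimension and attained it with matrix weights. Altmeyer and Bibinger (2015) extended their limit theorem to stochastic volatility that is a semimartingale or Hölder continuous of order above $1/2$. Holtz (2018) proved the matching convolution theorem.

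These are first-order results in fixed dimension, and the cost of learning the weights is invisible in them. In other semiparametric models such costs were identified by Golubev and Härdle (2000), Dalalyan, Golubev and Tsybakov (2006) and Castillo (2007). There the second-order term of the minimax risk is a nonparametric risk for the nuisance function. Dalalyan and Yoshida (2011) give a second-order expansion for one covariation estimator without noise. We know of no second-order minimax result for noisy high-frequency data in the literature.

This article gives matching second-order upper and lower bounds for all $\alpha\in(0,1]$ and all dimensions. Two separate costs appear. The first comes from learning the weights, and it grows with the dimension. The second arises when volatility reacts to the observations, and it is linear rather than quadratic in the local oscillation of the volatility. We also find the exact minimax constant when the dimension is too large for learning to succeed.

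Section 2 introduces the experiments and states the minimax results. Section 3 constructs the estimator, and Section 4 discusses the results and their limits. The proofs are in two appendices.

## 2 The statistical experiments and their minimax risks

We observe the $d$-dimensional vectors
$$Y_i=Z_{i/n}+\varepsilon_i,\quad 0\le i\le n,\qquad Z_t=Z_0+\int_0^t\Sigma_u^{1/2}\,dB_u,$$
where $B$ is a standard Brownian motion and the $\varepsilon_i$ are i.i.d. $\mathbf N(0,H)$. The function $\Sigma$, the matrix $H$ and the point $Z_0\in\mathbb R^d$ are unknown. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms and $I$ for the identity matrix. Put $N=\sqrt n$, $m=\lceil N\rceil$ and $D_i=Y_i-Y_{i-1}$.

**Assumption 1.** For fixed $\alpha\in(0,1]$, $R>0$, $0<a<b$ and $\Lambda\ge1$,
$$\Lambda^{-1}I\le H\le\Lambda I,\qquad a^2H\le\Sigma_t\le b^2H,\qquad\|\Sigma_t-\Sigma_u\|\le R|t-u|^\alpha .$$

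**Definition 1.** The class $\mathcal P_0$ consists of the models satisfying Assumption 1 in which $\Sigma$ is deterministic and the noise is independent of $B$.

In the larger class $\mathcal P_1$, $B$ is a Brownian motion for a filtration $(\mathcal F_t)$, and $\Sigma$ is adapted and satisfies Assumption 1 pathwise. Each $\varepsilon_i$ is $\mathcal F_{i/n}$-measurable and, for $i\ge1$, independent of $\mathcal F_{(i/n)-}$.

For $d=2$, $\mathcal P_0$ is the equidistant setting of Bibinger and Reiß (2014). The class $\mathcal P_1$ allows leverage, and it allows the volatility to react to past quotes.

For a symmetric matrix $A\ne0$ we estimate
$$\theta=\int_0^1\operatorname{tr}(A\Sigma_t)\,dt .$$
The integrated covolatility of the first two assets corresponds to $A_{12}=A_{21}=1/2$, with all other entries zero. The efficiency bound of Bibinger et al. (2014) is
$$V=8\int_0^1\operatorname{tr}\big(A\Sigma_tA\,\Pi(\Sigma_t,H)\big)\,dt,\qquad\Pi(\Sigma,H)=H^{1/2}\big(H^{-1/2}\Sigma H^{-1/2}\big)^{1/2}H^{1/2}.$$

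**Definition 2.** For $\iota\in\{0,1\}$, with the infimum taken over all estimators, set
$$\mathcal R_\iota=\mathcal R_\iota(n,d,A)=\inf_{\hat\theta}\ \sup_{\mathcal P_\iota}\ \frac{\sqrt n\,\mathbb E(\hat\theta-\theta)^2}{\mathbb EV}.$$

Throughout, the constants $c,C>0$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $(\alpha,R,a,b,\Lambda)$. So does the meaning of "$n$ large".

**Theorem 1.** *For $n$ large, every $d\ge1$ and every symmetric $A\neq0$ of rank at most $\sqrt n$,*
$$\mathcal R_0-1\asymp\Big(1\wedge\frac d{\sqrt n}\Big)^{\frac{2\alpha}{2\alpha+1}},\qquad\quad\mathcal R_1-1\asymp\Big(1\wedge\frac d{\sqrt n}\Big)^{\frac{2\alpha}{2\alpha+1}}+n^{-\alpha/2}.$$

For the lower bounds we parametrize the model by its Kalman gain, which makes the likelihood explicit. We then use the van Trees inequality (Gill and Levit, 1995), keeping its remainder. In $\mathcal P_0$ the remainder measures how well an oracle estimator can be predicted from the data, and we bound it by an integration by parts under the posterior. In $\mathcal P_1$ we construct a feedback rule that lowers the Fisher information at first order while changing $V$ only at second order.

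In very high dimension the constant can be found exactly.

**Theorem 2.** *If $d/\sqrt n\to\infty$ and $\operatorname{rank}A=o(\sqrt n)$, then*
$$\lim_{n\to\infty}\mathcal R_0=\lim_{n\to\infty}\mathcal R_1=\frac{a+b}{2\sqrt{ab}}.$$
*The limit is attained by an estimator that uses only the projection of the data onto the range of $A$.*

## 3 Locally adaptive estimation of covolatility

Let $d\le N$ and choose a window $h\in[d/N,1]$. The weights on each block will be estimated from the preceding block, so the first blocks have to be short. Set
$$\nu_k=\min(2^kd,\lceil Nh\rceil),\qquad n_0=m,\qquad n_{k+1}=\min(n_k+m\nu_k,\,n-m),$$
and $J_k=\{n_k+1,\dots,n_{k+1}\}$. Each nonempty block except the last consists of $\nu_k$ cells $\{jm+1,\dots,jm+m\}$.

The pilot estimator uses the lowest-frequency spectral statistic of Bibinger and Reiß (2014) on each cell:
$$\tilde y_j=\sqrt{2n/m}\,\sum_{l=1}^{m-1}\sin(\pi l/m)\,D_{jm+l+1},\qquad\mu=4n\sin^2\frac\pi{2m}.$$
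Let $\hat H$ be the average of $\frac12D_{2i}D_{2i}^\top$ over $1\le i\le m/2$, with eigenvalues truncated to $[\Lambda^{-1},\Lambda]$. For $k\ge1$, let $\hat\Sigma_k$ be the average of $\tilde y_j\tilde y_j^\top-\mu\hat H$ over the cells of $J_{k-1}$, with eigenvalues truncated to $[a^2/\Lambda,b^2\Lambda]$. Put $\hat\Sigma_0=a^2\hat H$ and
$$K_i=N^{-1}\,\Pi(\hat\Sigma_k,\hat H)\hat H^{-1},\qquad i\in J_k .$$

Starting from $X_m=m^{-1}\sum_{i=1}^mY_i$ and $g_m=0$, compute
$$r_i=Y_i-X_{i-1},\qquad X_i=X_{i-1}+K_ir_i,\qquad g_i=(I-K_i^\top)g_{i-1}+AK_ir_i,\tag{1}$$
$$q_i=r_i^\top K_i^\top AK_ir_i+2g_{i-1}^\top K_i(2I-K_i)r_i .\tag{2}$$

At the right end we average, as in the jittering of Barndorff-Nielsen et al. (2008). Let
$$\Omega_l=1-\frac{l-1}m+\omega\sin\frac{\pi(l-1)}m,$$
where $\omega\in(0,\sqrt2]$ is chosen so that $\sum_{l=1}^m\Omega_l^2=m$. With $\bar r=Y_{n-m}-X_{n-m}+\sum_{l=1}^m\Omega_lD_{n-m+l}$, the estimator is
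$$\hat\theta_h=\sum_{i=m+1}^{n-m}q_i+\bar r^\top A\bar r+2g_{n-m}^\top\bar r .$$
It is linear in $A$, so it defines one estimator of the whole integrated covolatility matrix. Its analysis rests on the following identity, where $\Delta Z_i=Z_{i/n}-Z_{(i-1)/n}$.

**Proposition 1.** *For arbitrary matrices $K_i$ and initial values in (1), put*
$$U_i=AX_i-g_i,\qquad u_i=U_i-U_{i-1},\qquad e_i=Z_{i/n}-X_i,\qquad f_i=Ae_i+g_i .$$
*Let $\Phi_i=X_i^\top AX_i-2U_i^\top X_i$ and $\beta_i=e_i^\top Ae_i+2g_i^\top e_i$. Then $u_i=K_i^\top g_{i-1}$ and*
$$q_i=\Phi_i-\Phi_{i-1}+2u_i^\top Y_i=\Delta Z_i^\top A\Delta Z_i+2f_{i-1}^\top\Delta Z_i+2u_i^\top\varepsilon_i-(\beta_i-\beta_{i-1}).\tag{3}$$

Thus $\sum q_i$ differs from the noiseless realized covariation by a martingale and boundary terms, whatever predictable weights are used. The variance of the martingale is the cost of tracking $AZ$ by $U$ under a quadratic penalty on $u$, as in hedging with price impact (Bank, Soner and Voß, 2017). The recursion (1) is the classical solution of such a problem, a Kalman filter followed by a linear regulator. For $d=1$ and a constant gain it is a recursive version of the efficient kernel $(1+x)e^{-x}$ of Barndorff-Nielsen et al. (2008).

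**Theorem 3.** *For $n$ large, $d\le\sqrt n$, $h\in[d/\sqrt n,1]$ and every model in $\mathcal P_\iota$,*
$$\Big|\frac{\sqrt n\,\mathbb E(\hat\theta_h-\theta)^2}{\mathbb EV}-1\Big|\lesssim h^{2\alpha}+\frac d{h\sqrt n}+\iota\,n^{-\alpha/2}.$$
*If $h\to0$ and $d/(h\sqrt n)\to0$, then along every sequence of models in $\mathcal P_0$ and matrices $A$,*
$$n^{1/4}V^{-1/2}(\hat\theta_h-\theta)\rightsquigarrow\mathbf N(0,1).$$
*The same holds with $V$ replaced by $\hat V=\frac8n\sum_k|J_k|\operatorname{tr}\big(A\hat\Sigma_kA\,\Pi(\hat\Sigma_k,\hat H)\big)$.*

The window $h=(d/\sqrt n)^{1/(2\alpha+1)}$ attains the orders in Theorem 1. For $d=o(\sqrt n)$, the window $h=(d/\sqrt n)^{1/2}$ gives the central limit theorem for all $\alpha>0$ simultaneously.

## 4 Discussion

For two assets, Theorem 3 strengthens the limit theorem of Bibinger and Reiß (2014). The variance is the efficient one, and any $\alpha>0$ suffices. The mean squared error equals $n^{-1/2}V\big(1+O(n^{-\alpha/(2\alpha+1)})\big)$, and by Theorem 1 no estimator has a uniformly smaller order of excess.

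The value $\alpha=1/2$ remains critical, but at second order. Feedback dominates the cost of learning exactly when $\alpha<1/2$ and $d=o(n^{(1-2\alpha)/4})$. For $\alpha=0.1$ and fixed $d$, the relative excess is of order $n^{-1/12}$ in $\mathcal P_0$ and $n^{-1/20}$ in $\mathcal P_1$.

Bibinger et al. (2014) showed that additional correlated assets lower the bound $V$. Theorem 1 quantifies the worst-case price of using them. Theorem 2 shows that, when there are many more than $\sqrt n$ of them, discarding them is asymptotically minimax.

We do not determine the constants in Theorem 1, nor the limit of $\mathcal R_\iota$ for $d\asymp\sqrt n$. The lower bound $n^{-\alpha/2}$ uses a volatility that reacts to noisy quotes, and we do not show that leverage alone produces it. Assumption 1 excludes eigenvalues that grow with $d$. Non-synchronous sampling, drift and non-Gaussian noise, for which Altmeyer and Bibinger (2015) provide first-order theory, are not treated.

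## A Appendix: Proofs of the minimax bounds

We write $\|\cdot\|_2$ for the $L^2$-norm of a random variable, and
$$\bar\Sigma_i=n\int_{(i-1)/n}^{i/n}\Sigma_t\,dt,\qquad v(\Sigma)=\operatorname{tr}(A\Sigma A\Sigma^{1/2}).$$
If $H=I$ and $\|A\|_F=1$, then $V=8\int_0^1v(\Sigma_t)\,dt\in[8a^3,8b^3]$. On matrices with spectrum in a fixed compact subset of $(0,\infty)$, the square root and the inverse are Lipschitz in the spectral norm with dimension-free constants. Hence so is $v$. We also use that $L^4$- and $L^2$-norms of Gaussian polynomials of bounded degree are comparable.

**Lemma 1.** *Let $\Gamma$ be a random symmetric $d\times d$ matrix with $\mathbb E\exp(x\,w^\top\Gamma w)\le\exp(CMx^2)$ for all unit vectors $w$ and all $|x|\le c$. Then $\mathbb E\|\Gamma\|^2\lesssim dM+d^2$.*

*Proof.* Chernoff's bound gives $\mathbb P\big(|w^\top\Gamma w|>C(\sqrt{My}+y)\big)\le2e^{-y}$. The norm $\|\Gamma\|$ is at most twice the maximum of $|w^\top\Gamma w|$ over a $1/4$-net of the sphere with at most $9^d$ points. Take a union bound and integrate. ∎

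The hypothesis holds in two standard cases:

- $\Gamma$ is a sum of $M$ conditionally centred outer products of conditionally sub-Gaussian vectors.
- Each $w^\top\Gamma w$ is a centred sum of independent $\chi^2_1$ variables with bounded nonnegative weights of total $O(M)$.

### Proof of Theorem 1

For $d\le N$, the upper bounds follow from Theorem 3 with $h=(d/N)^{1/(2\alpha+1)}$. For $d>N$, apply Theorem 3 with $h=1$ to the projection of the data onto the range of $A$. The bounds $V$ of the full and the projected model are both of order $\|A\|_F^2$, so $\mathcal R_\iota\lesssim1$.

For the lower bounds take $H=I$, $\|A\|_F=1$ and, after a rotation, $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. We may assume $d\le N$. Otherwise keep $\lfloor N\rfloor$ coordinates including those with $\lambda_p\ne0$, and let the others be independent Brownian motions of known variance.

Below, $\gamma>0$ is a small constant. The implied constants do not depend on $\gamma$. The symbol $o(\cdot)$ refers to $n\to\infty$ with $\gamma$ fixed, uniformly in $d$ and $A$.

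**Step 1: a family with explicit likelihood.** Fix a smooth function $\psi:\mathbb R\to[0,1]$, supported in $[1/8,7/8]$ and equal to one on $[1/4,3/4]$. For $h\in[1/N,1]$ let
$$\sigma=\frac{a+b}2,\qquad\delta=\gamma h^\alpha,\qquad\tau=\frac1{Nh}.$$
For $|s|\le\gamma$ and symmetric matrices $\Xi_k$ with $\|\Xi_k\|\le1$, define
$$\Psi_i=\delta\sum_{0\le k<\lfloor1/h\rfloor}\psi\Big(\frac i{nh}-k\Big)\Xi_k,\qquad P_i=(\sigma^{-1}I-sA-\Psi_i)^{-1},\qquad K_i=\frac{P_i}N .$$
Note that $P_0=P_n=P^\circ:=(\sigma^{-1}I-sA)^{-1}$. We use two choices of $\Xi$:

- **(D)** The $\Xi_k$ are drawn in advance from a prior.
- **(F)** $h=m/n$, and $\Xi_k$ is a function of $Y_0,\dots,Y_{km}$ that does not depend on $s$.

Prescribe the averages
$$\bar\Sigma_i=n\big[K_i(I-K_i)^{-1}-K_{i-1}\big]=P_i^2(I-K_i)^{-1}+N(P_i-P_{i-1}).\tag{4}$$
They are realized by $\Sigma_t=\bar\Sigma_1$ on $[0,1/n]$ and, for $i\ge2$ and $x\in[0,1]$, by
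$$\Sigma_{(i-1+x)/n}=\bar\Sigma_{i-1}+(x+\sin^2\pi x)(\bar\Sigma_i-\bar\Sigma_{i-1}).$$
The first and second differences of $P_i$ are $O(\delta/(nh))$ and $O(\delta/(nh)^2)$. Consequently
$$\|\Sigma_t-\Sigma_u\|\lesssim\delta\big(1\wedge|t-u|/h\big)\le\gamma|t-u|^\alpha,$$
$$\|\Sigma_t-P_i^2\|\lesssim\delta\tau+N^{-1}\quad\text{for }t\in[(i-1)/n,i/n].\tag{5}$$
For small $\gamma$ and large $n$, the models lie in $\mathcal P_0$ in case (D) and in $\mathcal P_1$ in case (F).

Give $s$ the density $\pi_\gamma(s)=\gamma^{-1}\cos^2(\pi s/2\gamma)$, and let $Z_0\sim\mathbf N(0,K_0(I-K_0)^{-1})$. Expectations now include the priors. It suffices to bound $N\,\mathbb E(\hat\theta-\theta)^2-\mathbb EV$ from below for bounded estimators $\hat\theta$.

Run (1) from $X_{-1}=g_{-1}=0$ with these gains. Condition on $s$, and in case (D) also on $\Xi$. By (4) and induction, the law of $Z_{i/n}$ given $Y_0,\dots,Y_i$ is $\mathbf N(X_i,K_i)$, and the law of $r_i$ given $Y_0,\dots,Y_{i-1}$ is $\mathbf N(0,(I-K_i)^{-1})$. This is the Kalman recursion. It remains valid in case (F) because $\bar\Sigma_i$ is a function of past observations (Liptser and Shiryaev, 2001, Chapter 13).

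**Step 2: an information inequality.** Let a dot denote $\partial_s$ at fixed $Y$. Then
$$\dot K_i=P_iAK_i,\qquad\dot X_i=(I-K_i)\dot X_{i-1}+\dot K_ir_i .$$
In particular $\mathbb E|\dot X_i|^2\lesssim1/N$. The score is the martingale
$$S=\sum_{i=0}^n\Big[\dot X_{i-1}^\top(I-K_i)r_i+\tfrac12\big(r_i^\top\dot K_ir_i-\operatorname{tr}(\dot K_i(I-K_i)^{-1})\big)\Big],$$
so $\mathbb ES^2\le\sum_i\mathbb E|\dot X_{i-1}|^2+C$. Put
$$\bar v=\frac1n\sum_{i=1}^nv(P_i^2),\qquad\mathcal T=\sum_{i=1}^n\mathbb E\big[\dot X_{i-1}^\top(\Psi_i-\Psi_{i-1})\dot X_{i-1}\big].$$
Since $(I-K_i)P_i^{-1}(I-K_i)=P_i^{-1}-2I/N+P_i/n$, the numbers $\ell_i=\mathbb E[\dot X_i^\top P_i^{-1}\dot X_i]=O(1/N)$ satisfy
$$\ell_i-\ell_{i-1}=-\frac2N\mathbb E|\dot X_{i-1}|^2-\mathbb E\big[\dot X_{i-1}^\top(\Psi_i-\Psi_{i-1})\dot X_{i-1}\big]+\frac{\mathbb Ev(P_i^2)}n+O\Big(\frac1{nN}\Big).$$
Summing over $i$ gives $\mathbb ES^2\le\frac N2(\mathbb E\bar v-\mathcal T)+C$. From (4) and $K_n=K_0$,
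$$\theta=\sum_{i=1}^n\operatorname{tr}\big(AK_i^2(I-K_i)^{-1}\big),\qquad\dot\theta=2\bar v+O(1/N).\tag{6}$$

Let $\bar S=S+\pi_\gamma'(s)/\pi_\gamma(s)$. Then $\mathbb E\bar S^2=\mathbb ES^2+O(\gamma^{-2})$, and integration by parts in $s$ gives $\mathbb E[(\hat\theta-\theta)\bar S]=\mathbb E\dot\theta$. Expanding a square yields
$$N\,\mathbb E(\hat\theta-\theta)^2\ge8\,\mathbb E\bar v+8\mathcal T+N\big\|\hat\theta-\theta-4\bar S/N\big\|_2^2-\frac C{\gamma^2N}.\tag{7}$$

**Step 3: the cost of feedback.** For $\alpha\ge1/2$, the term $N^{-\alpha}$ is bounded by the first term in Theorem 1. So let $\alpha<1/2$ and consider case (F) with diagonal $\Xi_k$. All matrices are then diagonal. We work in one coordinate $p$ and omit its index.

Write $\dot X_i=\lambda_pN^{-1/2}\xi_i$, where $\xi_i=(1-K_i)\xi_{i-1}+P_i^2r_i/\sqrt N$. Let $X^*_i$ and $r_i^*$ come from (1) with the constant gain $\sigma/N$, and define
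$$\xi_i^*=(1-\sigma/N)\xi^*_{i-1}+\sigma^2r_i^*/\sqrt N,\qquad\varsigma^2=\sigma^3/2,\qquad\Xi_k=-\cos(\xi^*_{km}/\varsigma).$$
This rule does not involve $s$.

Define $\xi^\flat$ like $\xi^*$, with $r_i^*$ replaced by the i.i.d. standard normal variables $(1-K_i)^{1/2}r_i$. All these recursions start from zero. Since $|P_i-\sigma|\lesssim\gamma$, subtracting the recursions gives
$$\|X_i-X_i^*\|_2\lesssim\gamma N^{-1/2},\qquad\|\xi_i-\xi_i^\flat\|_2+\|\xi_i^*-\xi_i^\flat\|_2\lesssim\gamma .$$
The process $\xi^\flat$ is a Gaussian autoregression with stationary variance $\varsigma^2+o(1)$. For a standard normal variable $G$ we have $\mathbb E\cos G=e^{-1/2}$ and $\mathbb E[G^2\cos G]=0$. Hence, for $0\le l\le m$,
$$\mathbb E[\Xi_k\xi_{km+l}^2]=\varsigma^2e^{-1/2}\big(e^{-2\sigma l/m}-1\big)+O(\gamma+e^{-ck})+o(1).$$
There are $N(1+o(1))$ blocks, and $\sum_p\lambda_p^2=1$. Therefore
$$\mathcal T=\delta\Big(2\sigma\varsigma^2e^{-1/2}\int_0^1\psi(x)e^{-2\sigma x}dx+O(\gamma)+o(1)\Big)\ge c\delta$$
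for small $\gamma$ and large $n$.

By (5), in each coordinate and for $t\in[(i-1)/n,i/n]$,
$$\Sigma_t^{3/2}=P_i^3+\tfrac32P^\circ(\Sigma_t-P_i^2)+O(\delta^2+1/N).$$
The middle term integrates to $O(1/N)$, because the last term in (4) telescopes. Thus $V=8\bar v+O(\delta^2+1/N)$. Now (7) gives $\mathcal R_1-1\gtrsim\gamma N^{-\alpha}$.

As $\mathcal R_1\ge\mathcal R_0$, it remains to bound $\mathcal R_0$ from below.

**Step 4: reduction to predicting an oracle.** From now on we are in case (D), with $1/h=\lceil(N/d)^{1/(2\alpha+1)}\rceil$. Then
$$Nh^{2\alpha+1}\le d,\qquad Nh\gtrsim N^{2\alpha/(2\alpha+1)},\qquad\delta\tau+N^{-1}=o(\delta^2).\tag{8}$$
We have $|\mathcal T|\lesssim\delta\tau$, and $V=8\bar v+O(\delta\tau+1/N)$ by (5). In view of (7), it suffices to prove
$$\sqrt N\,\big\|\hat\theta-\theta-4\bar S/N\big\|_2\ge c\delta .\tag{9}$$

Given $(s,\Xi)$, the $r_j$ are independent with covariances between $I$ and $2I$. For a sequence $x_i=\sum_{j\le i}\phi_{ij}r_j$ with nonrandom coefficients, write $x\prec\eta$ if
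$$\|\phi_{ij}\|_F\le C\eta N^{-1}e^{-c(i-j)/N}.$$
Write $x\prec_{\rm op}\eta$ if this holds in the spectral norm. We use three elementary rules.

- If $x\prec\eta$, then $\mathbb E|x_i|^2\lesssim\eta^2/N$.
- If $x\prec_{\rm op}\eta$, then $Ax\prec\eta$.
- If $x_i=(I-K_i)x_{i-1}+(L_ir_i+y_{i-1})/N$ with $x_{-1}=0$, $\|L_i\|_F\lesssim\eta$ and $y\prec\eta$, then $x\prec\eta$. The same holds in the spectral norm, and with $K^\circ=P^\circ/N$ in place of $K_i$.

Let $\tilde\theta=\sum_{i=1}^nq_i$, computed from (2) with the true gains. By (6), its mean given $(s,\Xi)$ is $\theta$. We have $g\prec1$ and
$$\dot X_i-P_ig_i=(I-K_i)\big[\dot X_{i-1}-P_{i-1}g_{i-1}-(P_i-P_{i-1})g_{i-1}\big],$$
so $\dot X-Pg\prec\delta\tau$. Compare the martingales $\tilde\theta-\theta$ and $4S/N$ term by term. Their parts that are quadratic in $r_i$ have total variance $O(N^{-2})$, and we obtain
$$N\big\|\tilde\theta-\theta-4\bar S/N\big\|_2^2\lesssim(\delta\tau)^2+\frac1{\gamma^2N}=o(\delta^2).\tag{10}$$

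**Step 5: linearization in $\Xi$.** A superscript $\circ$ denotes quantities computed from the same data with the constant gain $K^\circ$. They are functions of $(s,Y)$. Put $x=X-X^\circ$, $W=U-U^\circ$ and
$$\Delta_i=P_i-P^\circ=P_i\Psi_iP^\circ .$$
Then $r_i^\circ=r_i+x_{i-1}$, $g-g^\circ=Ax-W$, and
$$x_i=(I-K^\circ)x_{i-1}+\frac{\Delta_ir_i}N,\qquad W_i=(I-K^\circ)W_{i-1}+\frac{\Delta_ig_{i-1}+P^\circ Ax_{i-1}}N .$$

For a tuple $\Theta=(\Theta_k)$ of symmetric matrices, let $\Psi^\Theta$ be $\Psi$ with $\Theta$ in place of $\Xi$. Starting from zero, define
$$x^\Theta_i=(I-K^\circ)x^\Theta_{i-1}+\frac{\sigma^2\Psi_i^\Theta r_i^\circ}N,\qquad W^\Theta_i=(I-K^\circ)W^\Theta_{i-1}+\frac{\sigma^2\Psi_i^\Theta g^\circ_{i-1}+P^\circ Ax^\Theta_{i-1}}N .$$
These depend on $(s,Y)$ and linearly on $\Theta$. Since $\|\Delta_i-\sigma^2\Psi_i\|\lesssim\gamma\delta$, the rules give successively
$$x\prec_{\rm op}\delta,\qquad W\prec\delta,\qquad g-g^\circ\prec\delta,\qquad x-x^\Xi\prec_{\rm op}\gamma\delta,\qquad W-W^\Xi\prec\gamma\delta .$$
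The last bound also holds for $N$ times the increments of $W-W^\Xi$.

Put $\mathcal L(W)=-2\sum_{i=1}^nW_{i-1}^\top D_i$. If $W_0=0$ and each $W_i$ is a function of $Y_0,\dots,Y_{i-1}$, summation by parts in the noise gives
$$\tfrac14\mathbb E\mathcal L(W)^2=\frac1n\sum_{i=1}^n\mathbb E[W_{i-1}^\top\bar\Sigma_iW_{i-1}]+\sum_{i=1}^{n-1}\mathbb E|W_i-W_{i-1}|^2+\mathbb E|W_{n-1}|^2.\tag{11}$$
The first equality in (3) yields
$$\tilde\theta=\mathcal L(U)+X_n^\top AX_n+2U_n^\top(Y_n-X_n)-X_0^\top AX_0 .$$
Here $X_0=X_0^\circ$. The coefficients of $x_n$ and $W_n$ vanish for $j>n-nh/8$. So the boundary terms of $\tilde\theta$ and $\tilde\theta^\circ$ differ by $O(n^Ce^{-cNh})$ in $L^2$, which is negligible by (8). Applying (11) to $W-W^\Xi$, we find
$$\sqrt N\,\big\|\tilde\theta-\tilde\theta^\circ-\mathcal L(W^\Xi)\big\|_2\le C\gamma\delta+o(\delta).\tag{12}$$
By linearity, $\mathcal L(W^\Theta)=\sum_k\operatorname{tr}(\Theta_kT_k)$ for symmetric matrices $T_k=T_k(s,Y)$.

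**Step 6: the size of $T_k$.** We claim that, for small $\gamma$ and uniformly in $(s,\Xi)$ and $k$,
$$\mathbb E\big[\|T_k\|_F^2\mid s,\Xi\big]\asymp d\delta^2h/N .\tag{13}$$
Let $\Theta$ have the single nonzero entry $\Theta_k=G$. Then $W^\Theta\prec\delta\|G\|$, and the same holds for $N$ times its increments. The sequence vanishes for $i\le knh$, and its coefficients vanish for $j>(k+7/8)nh$. Hence (11) gives
$$\mathbb E[\operatorname{tr}(GT_k)^2\mid s,\Xi]\lesssim\delta^2\|G\|^2h/N .$$

For the reverse bound, take $j<i$ in $[(k+1/4)nh,(k+3/4)nh]$ with $N/2\le i-j\le N$. For $j\le l\le i$, the coefficients of $r_j$ in $x_l^\Theta$ and $g^\circ_l$ are
$$(1-\sigma/N)^{l-j}\,\frac{\sigma^2\delta G}N\qquad\text{and}\qquad(1-\sigma/N)^{l-j}\,\frac{\sigma A}N,$$
up to errors $O(\gamma\delta\|G\|/N)$ in the spectral norm and $O(\gamma/N)$ in the Frobenius norm, respectively. The coefficient of $r_j$ in $W_i^\Theta$ is therefore
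$$(i-j)(1-\sigma/N)^{i-j-1}\frac{\sigma^3\delta}{N^2}(GA+AG),$$
up to $O(\gamma\delta\|G\|/N)$ in the Frobenius norm. There are of order $nhN$ such pairs $(i,j)$. The first sum in (11) thus gives
$$\mathbb E[\operatorname{tr}(GT_k)^2\mid s,\Xi]\ge\frac{\delta^2h}N\big(c\|GA+AG\|_F^2-C\gamma^2\|G\|^2\big).$$

Now average over an independent $G$ that is standard Gaussian on the symmetric matrices with the Frobenius inner product. The left side becomes that of (13). The standard bound $\mathbb E\|G\|^2\lesssim d$ and
$$\mathbb E\|GA+AG\|_F^2\ge\tfrac12\sum_{p,p'}(\lambda_p+\lambda_{p'})^2\ge d$$
prove the claim.

**Step 7: curvature of the likelihood.** We show that the Hessian in $\Xi$ of the negative log-likelihood satisfies, for all $\Theta$ simultaneously,
$$\mathrm{Hess}[\Theta,\Theta]\le\sum_k\mathfrak h_k\|\Theta_k\|_F^2,\qquad\text{where }\ \mathbb E[\mathfrak h_k^2\mid s,\Xi]\lesssim d^2.\tag{14}$$

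Let $\mathbf C$ be the covariance matrix of $y=N(Y_0,D_1,\dots,D_n)$. For every $w=(w_0,\dots,w_n)$,
$$w^\top\mathbf Cw\ge a^2\sum_i|w_i|^2+n\sum_{i<n}|w_{i+1}-w_i|^2\gtrsim N\max_i|w_i|^2 .$$
The last step uses $\max_i|w_i|^2\le n^{-1}\sum|w_i|^2+2\big(\sum|w_i|^2\sum|w_{i+1}-w_i|^2\big)^{1/2}$. It follows that $\|\mathbf C^{-1}\|\lesssim1$ and that the diagonal blocks satisfy $\|(\mathbf C^{-1})_{ii}\|\lesssim1/N$.

Let primes denote derivatives in the direction $\Theta$, and put $z=\mathbf C^{-1}y$. Dropping a nonpositive term from the Gaussian Hessian gives
$$\mathrm{Hess}[\Theta,\Theta]\le z^\top\mathbf C'\mathbf C^{-1}\mathbf C'z-\tfrac12z^\top\mathbf C''z+\tfrac12\operatorname{tr}(\mathbf C^{-1}\mathbf C'').$$
The matrices $\mathbf C'$ and $\mathbf C''$ are block diagonal, with blocks $\bar\Sigma_i'$ and $\bar\Sigma_i''$ for $i\ge1$ and a zero block for $i=0$. Formula (4) can be rewritten as
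$$\bar\Sigma_i=(P_i^{-1}-I/N)^{-1}\big(I+N(\Psi_i-\Psi_{i-1})\big)P_{i-1}.$$
So for $knh<i\le(k+1)nh$, the derivatives $\bar\Sigma_i'$ and $\bar\Sigma_i''$ are sums of boundedly many terms of the form $\delta L\Theta_k\tilde L$ and $\delta^2L\Theta_k\tilde L\Theta_k\hat L$, respectively. The factors $L,\tilde L,\hat L$ are bounded in norm and depend only on $(i,s,\Xi)$.

Use $\sum_i|\Theta_kL_iz_i|^2\le\|\Theta_k\|_F^2\,\|\sum_iL_iz_iz_i^\top L_i^\top\|$. This gives the first part of (14) with
$$\mathfrak h_k=C\delta^2\Big(Nh+\sum_\Gamma\|\Gamma\|\Big),$$
where $\Gamma$ runs through boundedly many matrices $\sum_{knh<i\le(k+1)nh}L_iz_iz_i^\top L_i^\top$.

Given $(s,\Xi)$, we have $z\sim\mathbf N(0,\mathbf C^{-1})$. Each quadratic form of $\Gamma$ in a unit vector is therefore a weighted $\chi^2$ sum with bounded weights of total $O(Nh)$. Lemma 1 gives $\mathbb E[\|\Gamma\|^2\mid s,\Xi]\lesssim(Nh+d)^2$. Finally $\delta^2(Nh+d)\lesssim d$ by (8), which proves (14).

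**Step 8: the posterior variance.** Let the $\Xi_k$ be i.i.d. and independent of $s$, with the law of $G/\sqrt{c_0d}$ conditioned on having spectral norm at most one. Choose the absolute constant $c_0$ so that $\mathbb P(\|\Xi_k\|\le1/2)\ge1/2$.

Let $\chi$ be a smooth $[0,1]$-valued function on the symmetric matrices, equal to one on $\{\|\Xi\|\le1/2\}$, compactly supported in $\{\|\Xi\|<1\}$, and with $\|\nabla\chi\|_F\le4$. It is obtained by mollifying a piecewise linear function of the spectral norm.

Given $(s,Y)$, write the posterior density of $\Xi$ as $e^{-F}$ on the product of the unit balls. Consider
$$\mathbf v=\big(\chi(\Xi_k)T_k\big)_k,\qquad\mathsf D=\operatorname{div}\mathbf v-\langle\mathbf v,\nabla F\rangle .$$
Integration by parts under the posterior gives $\mathbb E[\mathsf D\mid s,Y]=0$ and
$$\mathbb E[\mathcal L(W^\Xi)\,\mathsf D]=-\sum_k\mathbb E\big[\chi(\Xi_k)\|T_k\|_F^2\big],$$
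$$\mathbb E\mathsf D^2=\mathbb E\Big[\nabla^2F[\mathbf v,\mathbf v]+\sum_k\langle T_k,\nabla\chi(\Xi_k)\rangle^2\Big].$$
By (13), the first expression has modulus at least $cd\delta^2/N$. By (13), (14), the Cauchy–Schwarz inequality and the comparison of Gaussian moments,
$$\mathbb E\mathsf D^2\lesssim\sum_k\mathbb E\big[(d+\mathfrak h_k)\|T_k\|_F^2\big]\lesssim d^2\delta^2/N .$$
Since $\hat\theta-\tilde\theta^\circ$ is a function of $(s,Y)$, it is orthogonal to $\mathsf D$. Hence
$$\big\|\hat\theta-\tilde\theta^\circ-\mathcal L(W^\Xi)\big\|_2\ge\frac{|\mathbb E[\mathcal L(W^\Xi)\mathsf D]|}{\|\mathsf D\|_2}\ge\frac{c\delta}{\sqrt N}.$$
Together with (10) and (12), this proves (9) for small $\gamma$ and large $n$. Thus $\mathcal R_0-1\gtrsim\gamma^2h^{2\alpha}$, which is the asserted order. ∎

### Proof of Theorem 2

Take $\|A\|_F=1$ and $A=\operatorname{diag}(\lambda_1,\dots,\lambda_r,0,\dots,0)$ with $r=o(N)$. The subscript $11$ denotes the upper left $r\times r$ block.

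**Upper bound.** The first $r$ coordinates satisfy Assumption 1. By Theorem 3, they yield an estimator whose normalized risk is $1+o(1)$ times the expectation of
$$8\int_0^1\operatorname{tr}\big(A_{11}\Sigma_{t,11}A_{11}\Pi(\Sigma_{t,11},H_{11})\big)\,dt .$$
On $[a^2,b^2]$ we have $\frac{x+ab}{a+b}\le\sqrt x\le\frac{x+ab}{2\sqrt{ab}}$. As in the Kantorovich inequality, this implies
$$\Pi(\Sigma_{11},H_{11})\le\frac{\Sigma_{11}+abH_{11}}{2\sqrt{ab}}\le\frac{a+b}{2\sqrt{ab}}\,\Pi(\Sigma,H)_{11}.$$
Hence $\limsup\mathcal R_1\le(a+b)/(2\sqrt{ab})$.

**Lower bound.** Fix $a<a'<b'<b$ and $L>0$. Put $d'=d-r$, $\beta^2=a'b'-a'^2$ and $\tilde\beta^2=b'^2-a'b'$. Take $H=I$, $Z_0=0$ and the constant volatility
$$\Sigma=a'^2I+sA+GG^\top,\qquad G=\begin{pmatrix}\beta I_r\\ \tilde\beta\,\Upsilon\end{pmatrix}.$$
Here $\Upsilon$ is a $d'\times r$ matrix with i.i.d. $\mathbf N(0,1/d')$ entries, and $s$ has the density $\pi_\gamma$ with $\gamma=L/\sqrt N$. Then $\theta=a'b'\operatorname{tr}A+s$.

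By Lemma 1, $\|\Upsilon^\top\Upsilon-I\|\to0$ in probability. So on an event of probability tending to one, the spectrum of $\Sigma$ is within $o(1)$ of $\{a'^2,b'^2\}$. On this event the model lies in $\mathcal P_0$, and
$$\Sigma^{1/2}=\frac{\Sigma+a'b'I}{a'+b'}+o(1),\qquad V=\frac{16(a'b')^2}{a'+b'}+o(1).\tag{15}$$

The observation $Y_0$ is pure noise. In each coordinate, the noise in $N(Y_1,D_2,\dots,D_n)$ has a tridiagonal covariance matrix with eigenvalues $\mu_j=4n\sin^2\frac{(2j-1)\pi}{4n+2}$. In its eigenbasis, the data are
$$x_{pj}=\beta F_{pj}+\mathbf N(0,a'^2+s\lambda_p+\mu_j),\qquad p\le r,$$
$$y_{lj}=\tilde\beta\sum_p\Upsilon_{lp}F_{pj}+\mathbf N(0,a'^2+\mu_j),\qquad l\le d',$$
with i.i.d. standard normal factors $F_{pj}$ and independent errors.

Let $v_{pj}=a'b'+s\lambda_p+\mu_j$ and write
$$F_{pj}=\beta x_{pj}/v_{pj}+(1-\beta^2/v_{pj})^{1/2}w_{pj},$$
where the $w_{pj}$ are standard normal and independent of $x$. We reveal $w$, integrate out $\Upsilon$, and bound the Fisher information for $s$. By Riemann summation, the information in $(x,w)$ is
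$$\frac12\sum_{p,j}\frac{\lambda_p^2}{v_{pj}^2}=(1+o(1))\frac N{2\pi}\int_0^\infty\frac{dz}{(a'b'+z^2)^2}=(1+o(1))\frac N{8(a'b')^{3/2}}.$$

Given $(x,w)$, the $d'$ vectors $(y_{lj}/\sqrt{a'^2+\mu_j})_j$ are i.i.d. centred Gaussian. Their covariance is $I+(\tilde\beta^2/d')\sum_p\tilde F_p\tilde F_p^\top$, where $\tilde F_{pj}=F_{pj}/\sqrt{a'^2+\mu_j}$. Their information is therefore at most
$$\frac C{d'}\,\mathbb E\Big\|\sum_p(\partial_s\tilde F_p)\tilde F_p^\top\Big\|_F^2 .$$
The pairs $(F_{pj},\partial_sF_{pj})$ are independent and centred Gaussian, with $\|\partial_sF_{pj}\|_2\lesssim|\lambda_p|$. Hence $\mathbb E(\sum_p\partial_sF_{pj}\,F_{pj'})^2$ is $O(1)$ for $j\ne j'$ and $O(r)$ for $j=j'$. Since $\sum_j(a'^2+\mu_j)^{-1}\lesssim N$, this information is $O((N^2+rN)/d')=o(N)$.

The van Trees inequality bounds the Bayes risk below by the inverse of the sum of the mean Fisher information and the prior information $\pi^2N/L^2$. Thus
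$$\liminf N\,\mathbb E(\hat\theta-\theta)^2\ge\Big(\frac1{8(a'b')^{3/2}}+\frac{\pi^2}{L^2}\Big)^{-1}.$$
After truncating $\hat\theta$ to the range of $\theta$, we have $N(\hat\theta-\theta)^2\le4L^2$. So the event on which (15) fails contributes $o(1)$. Divide by the value of $V$ in (15), and let $L\to\infty$, $a'\downarrow a$ and $b'\uparrow b$. This gives $\liminf\mathcal R_0\ge(a+b)/(2\sqrt{ab})$. ∎

## B Appendix: Asymptotics of the locally adaptive estimator

### Proof of Proposition 1

The formula for $u_i$ is immediate from (1). For any sequence $(z_i)$, the increment of $z_i^\top Az_i-2U_i^\top z_i$ is
$$(z_i-z_{i-1})^\top A(z_i-z_{i-1})+2(Az_{i-1}-U_{i-1})^\top(z_i-z_{i-1})-2u_i^\top z_i .$$
Taking $z=X$ and using $Y_i-X_i=(I-K_i)r_i$ gives the first equality in (3). Taking $z_i=Z_{i/n}$ gives the second, because $Z_{i/n}^\top AZ_{i/n}-2U_i^\top Z_{i/n}=\Phi_i+\beta_i$. ∎

### Proof of Theorem 3

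Put $\rho=h^{2\alpha}+d/(Nh)$ and $\mathcal G_i=\mathcal F_{i/n}$. The blocks satisfy $|J_k|\lesssim nh$, and their number is $\bar k\lesssim h^{-1}+\log(2N/d)$. Since $\rho\gtrsim(d/N)^{2/3}$,
$$\bar kd/N\lesssim\rho .\tag{16}$$

**Step 1: the pilot estimator.** The vectors $\tilde y_j$ are conditionally sub-Gaussian given $\mathcal G_{jm}$. Moreover
$$\mathbb E[\tilde y_j\tilde y_j^\top\mid\mathcal G_{jm}]=\mu H+\frac2m\sum_{l=1}^{m-1}\sin^2(\pi l/m)\,\mathbb E[\bar\Sigma_{jm+l+1}\mid\mathcal G_{jm}],$$
where the weights sum to one. Likewise, $\frac12D_{2i}D_{2i}^\top$ has conditional mean $H+O(1/n)$ given $\mathcal G_{2i-2}$. By Weyl's inequality, truncating the eigenvalues at most doubles the error in spectral norm. Lemma 1 therefore gives
$$\mathbb E\|\hat H-H\|^2\lesssim d/N,\qquad\mathbb E\|\hat\Sigma_k-\bar\Sigma_i\|^2\lesssim h^{2\alpha}+d/\nu_{k-1}\quad(i\in J_k,\ k\ge1).$$

The quantities $q_i$, $\theta$ and $V$ are unchanged under
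$$Y\mapsto H^{-1/2}Y,\qquad A\mapsto H^{1/2}AH^{1/2},\qquad K_i\mapsto H^{-1/2}K_iH^{1/2}.$$
So we may take $H=I$ and, by scaling, $\|A\|_F=1$. Write $K_i=Q_k/N$ on $J_k$. Using $|J_0|/n\lesssim d/N$, $\nu_k\le2\nu_{k-1}$ and (16), we obtain
$$\frac1n\sum_k\sum_{i\in J_k}\mathbb E\|Q_k-\bar\Sigma_i^{1/2}\|^2\lesssim\rho .\tag{17}$$

One $\mathcal G_m$-measurable similarity transformation, with bounded condition number, makes all the matrices $I-K_i$ symmetric with spectrum in $[0,1-c/N]$. Apply the corresponding norm and its dual to
$$e_i=(I-K_i)(e_{i-1}+\Delta Z_i)-K_i\varepsilon_i,\qquad g_i=(I-K_i^\top)g_{i-1}+AK_i(e_{i-1}+\Delta Z_i+\varepsilon_i).\tag{18}$$
The second moment of $e_i$ contracts by the factor $1-c/N$ and gains $O(d/n)$ at each step. That of $g_i$ contracts likewise and gains $O(\mathbb E|e_{i-1}|^2/N+1/n)$. As $\mathbb E|e_m|^2\lesssim d/N$, it follows that
$$\mathbb E|e_i|^2+\mathbb E|g_i|^2\lesssim d/N .\tag{19}$$

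**Step 2: decomposition of the error.** We have $\bar r=e_{n-m}+w$, where
$$w=\sum_{l=1}^m\big[\Omega_l\Delta Z_{n-m+l}+(\Omega_l-\Omega_{l+1})\varepsilon_{n-m+l}\big].$$
Proposition 1 and Itô's formula give $\hat\theta_h-\theta=M+\varrho_1+\varrho_2+\varrho_3$, with
$$M=2\sum_{i=m+1}^{n-m}\big(f_{i-1}^\top\Delta Z_i+u_i^\top\varepsilon_i\big),\qquad\varrho_1=e_m^\top Ae_m-\int_0^{m/n}\operatorname{tr}(A\Sigma_t)\,dt,$$
$$\varrho_2=2\int_{m/n}^{1-m/n}(Z_t-Z_{\lfloor nt\rfloor/n})^\top A\,dZ_t,\qquad\varrho_3=w^\top Aw+2f_{n-m}^\top w-\int_{1-m/n}^1\operatorname{tr}(A\Sigma_t)\,dt .$$
The vectors $\sqrt Ne_m$ and $\sqrt Nw$ are sub-Gaussian, the latter conditionally on $\mathcal G_{n-m}$. The trace norm of $A$ is at most $\sqrt d$. Together with (19), this gives $\mathbb E\varrho_j^2\lesssim d/N^2$ for $j=1,2,3$.

For the cross terms, $\mathbb E[M\varrho_1]=0$ because $\varrho_1$ is $\mathcal G_m$-measurable. Next,
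$$\mathbb E[M\varrho_2]=4\int_{m/n}^{1-m/n}\mathbb E\big[(Z_t-Z_{\lfloor nt\rfloor/n})^\top A\Sigma_tf_{\lfloor nt\rfloor}\big]\,dt .$$
This vanishes for deterministic $\Sigma$. In general it is $O(n^{-1/2-\alpha})$, as one sees by freezing $\Sigma_t$ at time $\lfloor nt\rfloor/n$.

Finally, $\sum\Omega_l^2=m$ implies that $\mathbb E[\varrho_3\mid\mathcal G_{n-m}]$ is a constant plus $O(\iota\sqrt d\,N^{-1-\alpha})$. Step 3 will show $\mathbb EM^2\lesssim1/N$. Hence
$$N\,\mathbb E(\hat\theta_h-\theta)^2=N\,\mathbb EM^2+O(d/N+\iota N^{-\alpha}).\tag{20}$$

**Step 3: the variance on a block.** On $J_k$, the recursion (18) is linear with $\mathcal G_{n_k}$-measurable coefficients. Split its solution into the homogeneous part started at $(e_{n_k},g_{n_k})$, marked by a prime, and the part started at zero, marked by two primes. Correspondingly $M=M'+M''$ with $M''=\sum_kM_k''$. By (19),
$$\|f_i'\|_2+N\|u_i'\|_2\lesssim\sqrt{d/N}\,e^{-c(i-n_k)/N}.\tag{21}$$

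Write $Q=Q_k$ and $K=Q/N$. Define
$$\kappa_0=A,\qquad\kappa_{l+1}=(I-K^\top)\kappa_l+K^\top A(I-K)^l,\qquad\partial\kappa_l=N(\kappa_{l+1}-\kappa_l).$$
The definition implies
$$\partial^2\kappa_l+Q^\top\partial\kappa_l+\partial\kappa_lQ+Q^\top\kappa_lQ=0,\qquad\kappa_0=A,\qquad\partial\kappa_0=0 .\tag{22}$$
In particular every $\kappa_l$ is symmetric. The Frobenius norms of $\kappa_l$, $\partial\kappa_l$ and $\partial^2\kappa_l$ are $O(e^{-cl/N})$.

Since $f_i=f_{i-1}+A\Delta Z_i-K^\top g_{i-1}$, the coefficient of $\Delta Z_j$ in $f''_{j+l}$ is $\kappa_{l+1}$. An error $\varepsilon_j$ enters $U$ like an increment at $j$ followed by the opposite increment at $j+1$. Thus, with $l=i-j$,
$$f''_{i-1}=\sum_{n_k<j<i}\Big(\kappa_l\Delta Z_j+\frac{\partial\kappa_{l-1}}N\varepsilon_j\Big),\qquad-Nu_i''=\sum_{n_k<j<i}\Big(\partial\kappa_l\,\Delta Z_j+\frac{\partial^2\kappa_{l-1}}N\varepsilon_j\Big).$$
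Both sums have $L^2$-norm $O(N^{-1/2})$, also conditionally on $\mathcal G_{n_k}$. With (21) and (16), this gives
$$N\big(\mathbb E(M')^2+|\mathbb E[M'M'']|\big)\lesssim\bar kd/N\lesssim\rho .\tag{23}$$

Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal G_{n_k}]$. We claim that
$$\begin{aligned}\mathbb E_k(M_k'')^2=\frac4{n^2}\,\mathbb E_k\sum_{\substack{j<i\\ i,j\in J_k}}\Big[&\operatorname{tr}(\bar\Sigma_i\kappa_l\bar\Sigma_j\kappa_l)+\operatorname{tr}\big(\bar\Sigma_i(\partial\kappa_{l-1})^2\big)\\&+\operatorname{tr}\big(\bar\Sigma_j(\partial\kappa_l)^2\big)+\|\partial^2\kappa_{l-1}\|_F^2\Big]+O\Big(\frac{\iota|J_k|}{nN^{1+\alpha}}\Big).\end{aligned}\tag{24}$$
For deterministic $\Sigma$ this is the martingale isometry. For random $\Sigma$, only $\mathbb E_k[f''^{\top}_{i-1}\bar\Sigma_if''_{i-1}]$ needs an argument.

Split $f''_{i-1}=\sum_{p\ge0}f^{(p)}$ according to $pm<l\le(p+1)m$. Then $\mathbb E_k|f^{(p)}|^2\lesssim e^{-cp}/N$. Let $\Sigma^{(p)}$ be the volatility at the start of the time interval belonging to $f^{(p)}$, so that $\|\bar\Sigma_i-\Sigma^{(p)}\|\lesssim(p+1)N^{-\alpha}$.

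In the term with indices $(p,p')$, replace $\bar\Sigma_i$ by $\Sigma^{(p\wedge p')}$. For $p\ne p'$ the expectation then vanishes. For $p=p'$ the isometry applies, after which we put $\bar\Sigma_i$ back. The total error is $O(N^{-1-\alpha})$, which proves (24).

Now define
$$F_l(\Sigma)=\operatorname{tr}(\Sigma\kappa_l\Sigma\kappa_l)+2\operatorname{tr}\big(\Sigma(\partial\kappa_l)^2\big)+\|\partial^2\kappa_l\|_F^2 .$$
The form $(\Sigma,\Sigma')\mapsto\operatorname{tr}(\Sigma\kappa_l\Sigma'\kappa_l)$ is symmetric, and $\|\bar\Sigma_i-\bar\Sigma_j\|\lesssim h^\alpha$ on a block. By polarization, the bracket in (24) equals
$$\tfrac12F_{l-1}(\bar\Sigma_i)+\tfrac12F_{l-1}(\bar\Sigma_j)+O\big((h^{2\alpha}+N^{-1})e^{-cl/N}\big).$$
Extending the sums over $l$ to infinity changes the double sum by $O(N^2)$.

To evaluate these sums, put $P=\Sigma^{1/2}$ and
$$E_l=\partial^2\kappa_l+P\partial\kappa_l+\partial\kappa_lP+P\kappa_lP,$$
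$$G_l=2\operatorname{tr}\big(P(\partial\kappa_l)^2\big)+2\operatorname{tr}(P\partial\kappa_lP\kappa_l)+2\operatorname{tr}(\Sigma\kappa_lP\kappa_l).$$
Expanding the square and using the discrete product rule gives
$$\|E_l\|_F^2=F_l(\Sigma)+\partial G_l+O(N^{-1}e^{-cl/N}).$$
By (22), $G_0=2v(\Sigma)$ and $\|E_l\|_F\lesssim\|Q-P\|e^{-cl/N}$. Summing over $l$, we get
$$\frac1N\sum_{l\ge0}F_l(\Sigma)=2v(\Sigma)+O\big(\|Q-\Sigma^{1/2}\|^2+N^{-1}\big).$$
So the error in the weights enters only quadratically. Inserting this into (24) yields
$$N\,\mathbb E_k(M_k'')^2=\frac8n\sum_{i\in J_k}\mathbb E_k\Big[v(\bar\Sigma_i)+O\big(\|Q_k-\bar\Sigma_i^{1/2}\|^2+h^{2\alpha}+\iota N^{-\alpha}\big)\Big]+O(N^{-1}+|J_k|/(nN)).\tag{25}$$

Moreover, $\frac8n\sum_k\sum_{i\in J_k}v(\bar\Sigma_i)=V+O(n^{-\alpha}+1/N)$, and $n^{-\alpha}\le h^{2\alpha}$. Summing (25) over $k$ and using (16), (17) and (23), we obtain
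$$N\,\mathbb EM^2=\mathbb EV+O(\rho+\iota N^{-\alpha}).$$
Together with (20), this proves the risk bound.

**Step 4: asymptotic normality.** Let $\iota=0$ and $\rho\to0$. By Step 2 and (23),
$$\sqrt N(\hat\theta_h-\theta)=\sqrt N\sum_kM_k''+o_P(1).$$
The $M_k''$ are martingale differences, and (25) gives $N\sum_k\mathbb E_k(M_k'')^2-V\to0$ in $L^1$. Given $\mathcal G_{n_k}$, each $M_k''$ is a Gaussian polynomial of degree two with variance $O(|J_k|/(nN))$. Therefore
$$N^2\sum_k\mathbb E(M_k'')^4\lesssim h\to0 .$$
The martingale central limit theorem under Lyapunov's condition (Hall and Heyde, 1980, Corollary 3.1) gives the asserted limit. Finally, $\hat V/V\to1$ in probability by Step 1. ∎
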